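\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calM}{\mathcal{M}}

\begin{document}

\title{A Rescaled Test Gives the Optimal Bound: A Short Proof of the Conversion from R\'enyi to Approximate Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of Asoodeh, Liao, Calmon, Kosut and Sankar for the optimal conversion from R\'enyi differential privacy (RDP) to approximate differential privacy (DP). The proof multiplies an indicator function by a constant and applies H\"older's inequality. It needs no joint-range theorem and no optimization over pairs of Bernoulli distributions. The closed-form bounds that accompany the formula all follow from the tangent line of $t^\alpha$, and one of them comes out slightly stronger. The formula concerns an ordered pair of distributions. We also find the exact answer when RDP is imposed in both directions, which can be different.
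\end{abstract}

\section{Introduction}

Iterative algorithms are commonly analyzed with R\'enyi differential privacy (RDP) \cite{Abadi,Mironov}, whose parameters add under composition. Their guarantees are then reported in terms of $(\eps,\delta)$-differential privacy (DP) \cite{Dwork}. Any slack in this last conversion is paid for with more noise or fewer iterations.

Asoodeh et al.\ \cite[Theorem 3]{ALCKS} expressed the optimal conversion as a minimization in one variable. Their proof has three stages. The joint-range theorem of Harremo\"es and Vajda \cite{HV} reduces the problem to the convex hull of a set generated by Bernoulli pairs. A convexity argument removes the hull. Finally, a derivative computation moves the two Bernoulli parameters to the boundary of the feasible region. The journal version \cite{ALCKS2} adds a direct proof of the binary reduction.

That reduction is also an instance of the data processing inequality, as in the classical proof of Pinsker's inequality; see \cite{Gilardoni,RW} for sharp inequalities of Pinsker type. Balle et al.\ \cite{Balle} applied data processing to RDP. Zhu et al.\ \cite{ZDW} and Riess et al.\ \cite{Riess} used it to describe the error probabilities compatible with an RDP guarantee. This gives the shortest earlier route to the formula that we know. It still ends with a two-dimensional region of Bernoulli pairs, over which the R\'enyi divergence must be minimized.

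The closed-form bounds in \cite[Theorem 4 and Lemma 1]{ALCKS} take more work. One of them has short proofs \cite{Balle,CKS}. The bound on $\eps$ that vanishes with the RDP parameter is obtained in \cite{ALCKS} from a long chain of derivative estimates. Sato's recent formalization \cite{Sato} borrows estimates from that proof and singles it out as complicated.

\textit{Our Contributions:} We prove the formula for all parameters without any minimization argument (see Section~\ref{sec:conv}). We scale down the optimal test until it meets the DP constraint with equality. Its acceptance probabilities then lie on the very line that the formula parametrizes, and H\"older's inequality finishes the proof. Both tools are old: the H\"older step is the usual proof of binary data processing, and randomizing a test to meet a constraint exactly is familiar from the Neyman--Pearson lemma. The simplification comes from rescaling first, which makes every later stage unnecessary. We then read off all the closed-form bounds from one tangent-line inequality. Finally, we use the same test to find the optimal conversion under a symmetric neighboring relation (see Section~\ref{sec:sym}).

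\section{Preliminaries and Problem Setup}\label{sec:prelim}

Throughout, $\alpha>1$, $\eps\ge0$, $\delta\in[0,1)$, $\lambda\coloneqq e^\eps$ and $\bar x\coloneqq1-x$. Distributions live on a measurable space that contains two disjoint nonempty events, so Bernoulli pairs can be realized on it. The hockey-stick and R\'enyi divergences are
\[
\sE_\lambda(P\|Q)\coloneqq\sup_A\,[P(A)-\lambda Q(A)],\qquad
D_\alpha(P\|Q)\coloneqq\frac1{\alpha-1}\log\E_Q[r^\alpha],
\]
where $r=\mathrm dP/\mathrm dQ$, and $D_\alpha(P\|Q)\coloneqq\infty$ if $r$ does not exist. When $r$ exists, $P(A)-\lambda Q(A)=\E_Q[(r-\lambda)\mathbf 1_A]$, so the supremum is attained at $A=\{r>\lambda\}$.

Let $F(x,y)\coloneqq x^\alpha y^{1-\alpha}$, with $F(0,0)=0$ and $F(x,0)=\infty$ for $x>0$. The R\'enyi divergence between $\mathsf{Bernoulli}(p)$ and $\mathsf{Bernoulli}(q)$ is then
\[
D_\alpha(p\|q)=\frac1{\alpha-1}\log\big(F(p,q)+F(\bar p,\bar q)\big).
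\]

\begin{defn}
A mechanism $\calM$ maps each dataset $d$ to a distribution $\calM_d$. It is
\begin{itemize}
\item $(\eps,\delta)$-DP if $\sE_\lambda(\calM_d\|\calM_{d'})\le\delta$ for all neighbors $d\sim d'$;
\item $(\alpha,\gamma)$-RDP if $D_\alpha(\calM_d\|\calM_{d'})\le\gamma$ for all neighbors $d\sim d'$.
\end{itemize}
\end{defn}

There are two ways to ask for an optimal conversion.

\textbf{Question One:} \textit{How large can $\gamma$ be if $D_\alpha(P\|Q)\le\gamma$ is to imply $\sE_\lambda(P\|Q)\le\delta$?}

\textbf{Question Two:} \textit{How large can $\gamma$ be if we also know that $D_\alpha(Q\|P)\le\gamma$, as we do for a mechanism when $\sim$ is symmetric?}

The quantity computed in \cite{ALCKS} is
\begin{equation}\label{eq:def}
\gamma_\alpha^\eps(\delta)\coloneqq\inf\{D_\alpha(P\|Q):\ \sE_\lambda(P\|Q)\ge\delta\},
\end{equation}
and it answers Question One. That paper introduces it in the language of mechanisms, but its proof constrains only one ordered pair $(P,Q)$. We take \eqref{eq:def} as the definition and treat Question Two in Section~\ref{sec:sym}.

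\section{Optimal Conversion from RDP to DP}\label{sec:conv}

For $p\in[\delta,1]$, define
\[
q_p\coloneqq\frac{p-\delta}{\lambda},\qquad h(p)\coloneqq F(p,\,p-\delta)+F(\bar p,\,\lambda-p+\delta),
\]
so that
\begin{equation}\label{eq:h}
D_\alpha(p\|q_p)=\eps+\frac1{\alpha-1}\log h(p).
\end{equation}
The function $h:[\delta,1]\to(0,\infty]$ is continuous, so its minimum equals its infimum over $(\delta,1)$. The formula in \cite{ALCKS} is written on the open interval. We use the closed one because the minimizer can be an endpoint.

\begin{thm}[{\cite[Theorem 3]{ALCKS}}]\label{thm:main}
For all $\alpha>1$, $\eps\ge0$ and $\delta\in[0,1)$,
\begin{equation}\label{eq:main}
\gamma_\alpha^\eps(\delta)=\eps+\min_{p\in[\delta,1]}\frac1{\alpha-1}\log\Big(p^\alpha(p-\delta)^{1-\alpha}+\bar p^{\,\alpha}(e^\eps-p+\delta)^{1-\alpha}\Big).
\end{equation}
The value is unchanged if the constraint in \eqref{eq:def} is made strict. Hence $D_\alpha(P\|Q)\le\gamma$ implies $\sE_\lambda(P\|Q)\le\delta$ for every $\gamma<\gamma_\alpha^\eps(\delta)$, and for no $\gamma>\gamma_\alpha^\eps(\delta)$.
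\end{thm}

The proof, in Appendix~\ref{app:main}, rests on the fact that $\E_P[\varphi]-\lambda\E_Q[\varphi]$ is linear in the test $\varphi$. If an indicator makes this quantity at least $\delta$, then a multiple of that indicator makes it exactly $\delta$.

We next turn to closed forms. Let $\zeta_\alpha\coloneqq\frac1\alpha(1-\frac1\alpha)^{\alpha-1}$ and
\begin{align*}
g(\alpha,\eps,\delta)&\coloneqq\eps-\frac1{\alpha-1}\log\frac{\zeta_\alpha}{\delta},\\
f(\alpha,\eps,\delta)&\coloneqq\eps+\frac1{\alpha-1}\log\Big((e^\eps-\alpha\delta)\Big(\frac{1-\delta}{e^\eps-\delta}\Big)^{\alpha}+\alpha\delta\Big),\\
b(\alpha,\eps,\delta)&\coloneqq\frac1{\alpha-1}\log\big((1-\delta)^\alpha+\alpha\delta e^{(\alpha-1)\eps}\big).
\end{align*}
With $f$ in place of $b$, the following is \cite[Theorem 4]{ALCKS}.

\begin{thm}\label{thm:closed}
We have $\gamma_\alpha^\eps(0)=0$, and
\begin{align*}
\gamma_\alpha^\eps(\delta)&=\eps-\log(1-\delta)&&\text{if }\alpha\delta\ge1,\\
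\gamma_\alpha^\eps(\delta)&\ge\max\{g(\alpha,\eps,\delta),\,b(\alpha,\eps,\delta)\}&&\text{if }0<\alpha\delta<1.
\end{align*}
In the latter case, $b(\alpha,\eps,\delta)\ge f(\alpha,\eps,\delta)$.
\end{thm}

Each bound comes from choosing a point of tangency to $t^\alpha$ (Appendix~\ref{app:closed}). Unlike $f$, the function $b$ can be inverted in $\eps$ explicitly, so no further approximation is needed to bound
\[
\eps_\alpha^\delta(\gamma)\coloneqq\inf\{\eps\ge0:\ D_\alpha(P\|Q)\le\gamma\text{ implies }\sE_{e^\eps}(P\|Q)\le\delta\}.
\]

\begin{lem}\label{lem:eps}
Let $\gamma\ge0$. If $\alpha\delta\ge1$, then $\eps_\alpha^\delta(\gamma)=(\gamma+\log(1-\delta))_+$. If $0<\alpha\delta<1$, then
\begin{equation}\label{eq:eps}
\eps_\alpha^\delta(\gamma)\le\frac1{\alpha-1}\left(\log\min\left\{\frac{\zeta_\alpha e^{(\alpha-1)\gamma}}{\delta},\ \frac{e^{(\alpha-1)\gamma}-(1-\delta)^\alpha}{\alpha\delta}\right\}\right)_+ .
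\end{equation}
\end{lem}

\begin{remark}
Since $(1-\delta)^\alpha\ge1-\alpha\delta$, the second entry of the minimum is at most $1+(e^{(\alpha-1)\gamma}-1)/(\alpha\delta)$. This recovers \cite[Lemma 1]{ALCKS}, including $\eps_\alpha^\delta(0)=0$. Taking $\gamma=\alpha T/(2\sigma^2)$ and optimizing over $\alpha$ recovers the bound for $T$ Gaussian mechanisms in \cite[Lemma 2]{ALCKS}.
\end{remark}

\section{Symmetric Neighbors and Bernoulli Mechanisms}\label{sec:sym}

Suppose that $\sim$ is symmetric and that at least one pair of distinct datasets are neighbors. The answer to Question Two is
\[
\tilde\gamma_\alpha^\eps(\delta)\coloneqq\sup\{\gamma\ge0:\ \text{every $(\alpha,\gamma)$-RDP mechanism is $(\eps,\delta)$-DP}\}.
\]
Theorem~\ref{thm:main} gives $\tilde\gamma_\alpha^\eps(\delta)\ge\gamma_\alpha^\eps(\delta)$, so all the privacy guarantees above hold for mechanisms. Equality can fail, because the extremal pair may violate the RDP constraint in the reverse direction. Both directions appear in the privacy regions of \cite{ZDW,Riess}. The next result shows that the second direction only shortens the interval in \eqref{eq:main}.

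\begin{thm}\label{thm:sym}
Let $p_0\coloneqq(e^\eps+\delta)/(e^\eps+1)$. For all $\alpha>1$, $\eps\ge0$ and $\delta\in[0,1)$,
\[
\tilde\gamma_\alpha^\eps(\delta)=\eps+\min_{p\in[\delta,p_0]}\frac1{\alpha-1}\log h(p).
\]
\end{thm}

At the new endpoint $q_{p_0}=1-p_0$, so the corresponding Bernoulli pair is randomized response. The proof is in Appendix~\ref{app:sym}.

\begin{remark}\label{rem:agree}
For $\delta>0$, the two answers agree if and only if
\begin{equation}\label{eq:crit}
\alpha e^\eps\sinh((\alpha-1)\tau)\ge(\alpha-1)\sinh(\alpha\tau),\qquad\text{where }\tau\coloneqq\log\frac{e^\eps+\delta}{1-\delta}.
\end{equation}
For fixed $\alpha$ and $\eps>0$, this holds for all sufficiently small $\delta$ (see Appendix~\ref{app:rem}). It does not always hold. For $(\alpha,\eps,\delta)=(2,0,\frac14)$ we have $h(p)=1+1/(16q_p\bar q_p)$, which gives $\gamma_2^0(\frac14)=\log\frac54$ and $\tilde\gamma_2^0(\frac14)=\log\frac{19}{15}$. Thus \cite[Theorem 3]{ALCKS} is true for all parameters as a statement about \eqref{eq:def}. As a statement about mechanisms with symmetric neighbors, it needs the correction in Theorem~\ref{thm:sym}.
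\end{remark}

\appendix

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

By \eqref{eq:h}, the right side of \eqref{eq:main} is $\Gamma\coloneqq\min_{p\in[\delta,1]}D_\alpha(p\|q_p)$.

\textbf{Lower bound:} Let $\sE_\lambda(P\|Q)\ge\delta$. We may assume that $r=\mathrm dP/\mathrm dQ$ exists, since otherwise $D_\alpha(P\|Q)=\infty$. Take an event $A$ with $P(A)-\lambda Q(A)\ge\delta$, and choose $c\in[0,1]$ with
\[
c\,\big(P(A)-\lambda Q(A)\big)=\delta.
\]
Put $\varphi=c\mathbf 1_A$ and $p=\E_P[\varphi]$. Then $p\in[\delta,1]$ and $\E_Q[\varphi]=q_p$. For any weight $w$ with values in $[0,1]$, H\"older's inequality gives $\E_P[w]^\alpha=\E_Q[wr]^\alpha\le\E_Q[wr^\alpha]\,\E_Q[w]^{\alpha-1}$. Taking $w=\varphi$ and $w=1-\varphi$, we get
\[
\E_Q[r^\alpha]=\E_Q[\varphi r^\alpha]+\E_Q[(1-\varphi)r^\alpha]\ge F(p,q_p)+F(\bar p,\bar q_p).
\]
That is, $D_\alpha(P\|Q)\ge D_\alpha(p\|q_p)\ge\Gamma$.

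\textbf{Upper bound:} For $p\in(\delta,1)$ and $0<q<q_p$, the Bernoulli pair $(p,q)$ has $\sE_\lambda\ge p-\lambda q>\delta$, and $D_\alpha(p\|q)\to D_\alpha(p\|q_p)$ as $q\uparrow q_p$. So the infimum in \eqref{eq:def} is at most $\Gamma$, even under the strict constraint. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:closed}}\label{app:closed}

Taking $P=Q$ gives $\gamma_\alpha^\eps(0)=0$. Now let $\delta>0$. By Theorem~\ref{thm:main}, it suffices to bound $h(p)$ for $p\in(\delta,1]$. The convex function $t^\alpha$ lies above its tangent at any $s\ge0$. With $t=x/y$, this reads
\begin{equation}\label{eq:T}
F(x,y)\ge\alpha s^{\alpha-1}x-(\alpha-1)s^\alpha y\qquad(x\ge0,\ y>0),
\end{equation}
with equality at $s=x/y$.

\textbf{The case $\alpha\delta\ge1$:} With $s=1/\bar\delta$,
\[
h(p)\ge F(p,p-\delta)\ge\bar\delta^{-\alpha}\big(\bar\delta+(\alpha\delta-1)\bar p\big)\ge\bar\delta^{1-\alpha}=h(1).
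\]
Hence $\gamma_\alpha^\eps(\delta)=\eps-\log\bar\delta$.

\textbf{The bound $g$:} With $s=\alpha/(\alpha-1)$, both coefficients in \eqref{eq:T} equal $1/\zeta_\alpha$. Hence $h(p)\ge F(p,p-\delta)\ge\delta/\zeta_\alpha$.

\textbf{The bounds $b$ and $f$:} Apply \eqref{eq:T} to the first term of $h$ with tangency point $1$, and to the second with tangency point $s$:
\[
h(p)\ge\alpha\delta+\big[\alpha s^{\alpha-1}\bar\delta-(\alpha-1)s^\alpha\lambda\big]+(p-\delta)\big[1-\alpha s^{\alpha-1}+(\alpha-1)s^\alpha\big].
\]
The last bracket is nonnegative by \eqref{eq:T} with $x=y=1$, so we drop it. Again by \eqref{eq:T}, the first bracket is largest at $s=\bar\delta/\lambda$, where it equals $\bar\delta^\alpha\lambda^{1-\alpha}$. This gives $b$. At $s=\bar\delta/(\lambda-\delta)$ it equals $(\lambda-\alpha\delta)s^\alpha$, which gives $f$. Hence $b\ge f$. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:eps}}

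By Theorem~\ref{thm:main}, a value $\eps\ge0$ belongs to the set defining $\eps_\alpha^\delta(\gamma)$ if $\gamma<\gamma_\alpha^\eps(\delta)$, and does not if $\gamma>\gamma_\alpha^\eps(\delta)$. For $\alpha\delta\ge1$, substitute $\gamma_\alpha^\eps(\delta)=\eps-\log\bar\delta$. For $0<\alpha\delta<1$, the inequalities $\gamma<g(\alpha,\eps,\delta)$ and $\gamma<b(\alpha,\eps,\delta)$ say that $e^{(\alpha-1)\eps}$ exceeds, respectively, the first and the second entry of the minimum in \eqref{eq:eps}. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:sym}}\label{app:sym}

Let $\tilde\Gamma\coloneqq\min_{p\in[\delta,p_0]}D_\alpha(p\|q_p)$. Note that $\delta<p_0<1$, and that $p\le p_0$ if and only if $p+q_p\le1$.

\textbf{Lower bound:} Suppose that an $(\alpha,\gamma)$-RDP mechanism is not $(\eps,\delta)$-DP. Then $P(A)-\lambda Q(A)>\delta$ for some event $A$ and some output distributions $P,Q$ on neighboring datasets. We may assume that $P(A)+Q(A)\le1$. Otherwise replace $(P,Q,A)$ by $(Q,P,A^c)$, which is allowed because
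\[
Q(A^c)-\lambda P(A^c)=P(A)-\lambda Q(A)+(\lambda-1)\big(P(A)+Q(A)-1\big)>\delta.
\]
The test $c\mathbf 1_A$ of Appendix~\ref{app:main} now has $p+q_p=c(P(A)+Q(A))\le1$. Hence $\gamma\ge D_\alpha(P\|Q)\ge D_\alpha(p\|q_p)\ge\tilde\Gamma$. Since $(\alpha,0)$-RDP forces $P=Q$, the set defining $\tilde\gamma_\alpha^\eps(\delta)$ also contains $0$. Thus $\tilde\gamma_\alpha^\eps(\delta)\ge\tilde\Gamma$.

\textbf{Upper bound:} Let $\gamma>\tilde\Gamma$. By continuity, there are $p\in(\delta,p_0]$ and $q\in(0,q_p)$ with $D_\alpha(p\|q)<\gamma$. We claim that $D_\alpha(q\|p)\le D_\alpha(p\|q)$. For $x>y>0$,
\[
F(x,y)-F(y,x)=(x-y)\,\psi\Big(\frac12\log\frac xy\Big),\qquad\psi(u)\coloneqq\frac{\sinh(\kappa u)}{\sinh u},\quad\kappa\coloneqq2\alpha-1>1.
\]
The function $\psi$ increases on $(0,\infty)$, because $u\psi'(u)/\psi(u)=\kappa u\coth(\kappa u)-u\coth u$ and $u\coth u$ is increasing. We have $p-q=\bar q-\bar p>0$. We also have $p/q\ge\bar q/\bar p$, since $p\bar p-q\bar q=(p-q)(1-p-q)\ge0$. Therefore
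\[
F(p,q)-F(q,p)\ge F(\bar q,\bar p)-F(\bar p,\bar q),
\]
which is the claim.

Fix a dataset that has a neighbor. Let $\calM$ output $\mathsf{Bernoulli}(p)$ on this dataset and $\mathsf{Bernoulli}(q)$ on all others. By the claim, $\calM$ is $(\alpha,\gamma)$-RDP. It is not $(\eps,\delta)$-DP, since $p-\lambda q>\delta$. \hfill$\square$

\subsection{Derivation of Remark~\ref{rem:agree}}\label{app:rem}

By \eqref{eq:T}, $F$ is a supremum of linear functions, so $h$ is convex. Its minima over $[\delta,p_0]$ and $[\delta,1]$ therefore agree if and only if $h'(p_0)\ge0$. With $L(s)\coloneqq\alpha s^{\alpha-1}-(\alpha-1)s^\alpha$,
\[
h'(p)=L\Big(\frac p{p-\delta}\Big)-L\Big(\frac{\bar p}{\lambda-p+\delta}\Big).
\]
At $p_0$ the two arguments are $e^{\tau}/\lambda$ and $e^{-\tau}/\lambda$, so
\[
h'(p_0)=2\lambda^{-\alpha}\big[\alpha\lambda\sinh((\alpha-1)\tau)-(\alpha-1)\sinh(\alpha\tau)\big].
\]
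This proves the criterion \eqref{eq:crit}. As $\delta\downarrow0$, we have $\tau\to\eps$, and the bracket tends to $\frac12\lambda^{-\alpha}(\lambda^{2\alpha}-\alpha\lambda^2+\alpha-1)$. For $\lambda>1$ this limit is positive by Bernoulli's inequality. \hfill$\square$

\end{document}
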